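# On the Phenomenological Theory of Superconductivity. Lifetime of a macroscopic current in a dissipative ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klimontovich (2001) asked how a current can persist in a dissipative medium. His answer rests on a postulated flicker noise, and it expresses the relaxation time through an external parameter, the lifetime of the apparatus. Here the lifetime of the current is derived from the relaxation Ginzburg–Landau equation and Ohm's law, with ordinary white noise. We consider a three-dimensional lattice ring of size $R$, with arbitrary couplings, a fluctuating amplitude, and a fluctuating magnetic field inside and outside the sample. At every sufficiently low temperature $T$, independent of $R$, currents up to order $R$ are proved to persist for a time $e^{cR/T}$ and to disappear within a time $e^{CR/T}$. Currents of higher order than $R$ have no exponential lifetime.

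## I. Introduction

In 1916 Silsbee proposed that a superconductor loses its current when the field of that current at the surface reaches a critical value. The critical current should then be proportional to the linear size of the conductor.

In 1967 Langer and Ambegaokar, followed by McCumber and Halperin (1970), calculated the thermal decay of the current in a thin wire by a saddle-point method. Langer and Fisher (1967) treated a neutral superfluid. There, at a fixed flow velocity, the barrier stays finite as the sample grows.

Kennedy and King (1986) established the ordered equilibrium phase of the lattice Ginzburg–Landau (GL) theory with a gauge field. In 1996 Rubinstein and Sternberg, and Jimbo and Morita, constructed permanent currents as local minima of the GL energy. This deterministic theory has since been developed further (see Román, 2026, for the Meissner state), but it contains no thermal noise. Sewell (1997) deduced a form of metastability from the assumption of off-diagonal long-range order.

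In 1999 Khlebnikov considered a solid ring holding a few flux quanta. He identified the critical fluctuation as a vortex line across the ring, and so predicted a lifetime exponential in its thickness. This saddle-point estimate is the closest predecessor of our result.

In 2001 Klimontovich stressed that the equations of a continuous medium are dissipative, so that the persistence of a current needs an explanation. He postulated Langevin sources that produce a $1/\omega$ spectrum and obtained

$$\tau_{rel}\sim\tau_{life}/\ln(\tau_{life}/\tau_D).$$

Here $\tau_D$ is a diffusion time, and $\tau_{life}$ is not determined by the theory. The question of what makes the lifetime long was raised again by Tada and Koma (2016).

Rigorous lifetimes have since been obtained for the one-dimensional XY chain, with the temperature decreasing as the length grows (Cosco and Shapira, 2020; Caputo, Ott and Shapira, 2024). At fixed temperature they have been obtained for discrete gauge theories on a periodic lattice (Stahl et al., 2026; Thorngren, 2026; Malacan, 2026). These models have no magnetic field outside a sample. We know of no earlier proof for a current-carrying superconductor.

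A macroscopic current presents a specific difficulty. It holds about $R^2$ flux quanta and an energy of order $R^3$, while the barrier is only of order $R$. Estimates of equilibrium probabilities therefore say nothing about it. One must work inside the metastable state, where thermal vortices at the surface interact at long range through the outer field. This is done below.

## II. The relaxation GL and Maxwell equations

Take the cubic lattice in the box $[-R,R]^3$, with $R$ a large integer. The ring $\Omega$ is the open solid torus about the $x_3$-axis with radii $\alpha_1R$ and $\alpha_2R$, where $0<\alpha_2<\alpha_1$ and $\alpha_1+\alpha_2<1$. A site, link, plaquette or cube is *inner* if all its corners lie in $\Omega$, and *outer* otherwise.

The order parameter $\psi_x\in\mathbb C$ is given on inner sites, and the vector potential $A_e\in\mathbb R$ on all links. We write $d$ for the lattice gradient and curl, and put $B=dA$. The flux quantum is $2\pi$. The energy is

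$$H=\frac12\sum_{\text{inner }(x,x')}|\psi_{x'}-e^{iA_{xx'}}\psi_x|^2+\frac g4\sum_{\text{inner }x}(|\psi_x|^2-1)^2+\frac{\lambda^2}2\sum_{\text{all }p}B_p^2. \tag{1}$$

The coupling $g>0$ and the London length $\lambda>0$ are arbitrary. The evolution is that of the time-dependent GL theory (Schmid, 1966):

$$\gamma\,\dot\psi_x=-\nabla_{\psi_x}H+\sqrt{2\gamma T}\,y_x,\qquad \sigma_e\dot A_e=-\frac{\partial H}{\partial A_e}+\sqrt{2\sigma_eT}\,y_e. \tag{2}$$

The real components of the sources $y$ are independent standard white noises. The second equation is Ampère's law with an Ohmic current. The conductivity $\sigma_e$ takes one positive value on inner links and another on outer links. Thus every degree of freedom is damped.

Constants $c,C>0$ may change from line to line. They depend only on $g,\lambda,\gamma,\alpha_1,\alpha_2$ and the conductivities. Throughout, $T\le1$.

We identify $A$ with $A+2\pi\,d\chi$ for integer $\chi$. The Gibbs distribution $\mu\propto e^{-H/T}$ is then normalizable. The process $X_t=(\psi,A)$ is a non-exploding diffusion, reversible with respect to $\mu$, with Dirichlet form

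$$\mathcal E(F)=T\int\Big(\gamma^{-1}|\nabla_\psi F|^2+\sum_e\sigma_e^{-1}(\partial F/\partial A_e)^2\Big)d\mu .$$

We regard a function on plaquettes as a flow between neighbouring cubes. Two geometric facts hold for large $R$.

**(G1)** Within distance $cR$ of any of its points, $\partial\Omega$ is a graph of bounded slope over a coordinate plane. Call the remaining direction, pointing out of $\Omega$, "up". A unit step up takes outer cells to outer cells. Hence a closed local path through outer plaquettes can be pushed up, across outer links only, and then contracted.

Moreover, two outer cubes touching the ring can be joined by going up a few steps, moving parallel to the surface, and coming down. The length of this path is at most $C$ times their distance, and it stays within a fixed distance $C_0$ of $\partial\Omega$. Let $\Sigma$ be the set of outer plaquettes within distance $C_0$ of $\partial\Omega$.

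**(G2)** The inner cells retract along $x_3$ onto a planar lattice annulus. Hence a function on inner links with zero curl is determined, up to a gradient, by its *period*, that is, its sum along a fixed loop $\Gamma$ following the centre line of the ring. The same holds over the integers.

The *cut* is the set of links from $(x_1,0,x_3)$ to $(x_1,1,x_3)$ with $x_1\ge0$. Its indicator $m_*$ has period 1, and $dm_*=0$ on inner plaquettes.

## III. Vortex lines, fluxoid and current

### A. Vortex lines

On inner cells write

$$\psi=\rho e^{i\theta},\qquad A-d\theta=a+2\pi m,\qquad B=da+2\pi q,\qquad q=dm,$$

with $a\in[-\pi,\pi)$ and $m$ integer. The flow $q$ describes the vortex lines. It is conserved at inner cubes.

The link term of (1) equals $\frac12|\rho_{x'}-e^{ia}\rho_x|^2$. If both amplitudes exceed $1/2$, it is at least $ca^2$. Otherwise a site term is at least $c$. Also $2\pi|q|\le|B|+|da|$. Consequently

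$$(\rho_x-1)^2,\ a_e^2,\ q_p^2\ \le\ C\times(\text{terms of }H\text{ on that cell and its boundary}). \tag{3}$$

For an inner site $x$, let $u_x$ be the sum of the terms of $H$ on the inner cells in $x+[-1,1]^3$. Fix $\delta_0\le1$ so small that $u_x\le\delta_0$ forces $\rho\ge1/2$, $|a|\le1$ and $q=0$ on these cells.

A *chain* is a sequence of inner sites at successive sup-distance 1. Fix a small geometric constant $\varepsilon$ and put

$$u_*(X)=\max_{\text{chains of diameter}\ \ge\,\varepsilon R}\ \ \min_{x\in\text{chain}}u_x .$$

We call $X$ *regular* if $u_*<\delta_0$. A regular configuration may contain vortices, but no connected defect of macroscopic size.

### B. The fluxoid

Let $X$ be regular. Split $q$ into components $q_K$, two plaquettes being neighbours if they bound a common cube. All corners of a component have $u_x>\delta_0$, so its diameter is at most $\varepsilon R+C$.

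Each $q_K$ decomposes into closed loops and arcs joining outer cubes, of total length $\|q_K\|_1$. Close each arc by a *return path* in $\Sigma$, using (G1) and a fixed rule that depends only on $q_K$. Let $r_K$ be the sum of these paths, and $r=\sum_Kr_K$. Then

$$\text{the return paths of }K\text{ have total length at most }C\|q_K\|_1 . \tag{4}$$

The flow $q_K+r_K$ consists of closed loops in a cube of side $C\varepsilon R$. Hence $q_K+r_K=dm_K$, with an integer $m_K$ supported in such a cube. The function $m-\sum_Km_K$ has zero curl on inner plaquettes. Its period is the *fluxoid* $N(X)$. Removing small loops in this way is analogous to the decoding used by Stahl et al. (2026).

A function with zero inner curl, supported in a cube of side $C\varepsilon R$, has zero period, because $\Gamma$ can be moved off that cube. Thus $N$ does not depend on the choice of the $m_K$.

The same remark shows that $N$ is locally constant on the regular set. Near a regular $X_0$, with the phases chosen continuously where $\rho\neq0$, the function $m$ can jump only inside the chain-components of $\{u_x(X_0)\ge\delta_0\}$. These have diameter less than $\varepsilon R$. In each of them the change of $m-\sum m_K$ has zero inner curl, and hence zero period.

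The state with $n$ trapped quanta is

$$\mathcal M_n=\{X\text{ regular},\ N=n\},\qquad \mu_n=\mu(\,\cdot\mid\mathcal M_n).$$

### C. The current

Consider flows on outer plaquettes, with the $\ell^2$ product. Let $\Pi$ be the orthogonal projection onto the flows with zero circulation around every outer link. Its kernel consists of the flows $dv$ with $v$ supported on outer links.

For $v$ given on inner links, let $Dv$ be the restriction to outer plaquettes of the curl of its extension by zero. This flow is supported in $\Sigma$. We have $\Pi D\,d\chi=0$ and $\Pi Dm_K=\Pi r_K$. Put

$$b=2\pi\,\Pi\,dm_* .$$

This is the field of one flux quantum around a perfectly diamagnetic ring. By (G2), in $\mathcal M_n$,

$$\Pi B=\Pi(Da+2\pi r)+nb. \tag{5}$$

Define the current, the inductance and the nominal current by

$$I=\frac{\lambda^2}{2\pi}\langle b,B\rangle,\qquad L=\frac{4\pi^2}{\lambda^2\|b\|^2},\qquad I_n=\frac{2\pi n}L . \tag{6}$$

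Thus $I$ is an average of Ampère circulations. If no current flows in the outer medium, then $\Pi B=B$ outside, and $I=\lambda^2\langle dm_*,B\rangle$ is exactly the total current through the cut.

The integral over $A$ on outer links is Gaussian. After it is performed, $\mu_n$ has the weight $e^{-W/T}\prod\rho\,d\rho\prod da$, summed over $q$, where

$$W=H_{in}(\rho,a,q)+\frac{\lambda^2}2\,\|\Pi(Da+2\pi r)+nb\|^2. \tag{7}$$

Here $H_{in}$ contains the terms of (1) on inner cells.

## IV. Does a non-fading current exist in a dissipative medium?

**Theorem 1.** *There are positive constants $h,T_0,R_0,c,C$ with the following property. Let $T\le T_0$, $R\ge R_0$ and $|n|\le hR^2$, and start the process (2) from $\mu_n$. Then $cR\le L\le CR$, and with probability at least $1-e^{-cR/T}$:*

*(a) for all $t\le e^{cR/T}$ the configuration is regular, $N(X_t)=n$, and $|I(X_t)-I_n|\le C$;*

*(b) $|I(X_t)|\le1$ at some time $t\le e^{CR/T}$.*

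For $n$ of order $R^2$ the current is of order $R$. It keeps its value, with relative accuracy $O(1/R)$, during the whole time interval in (a). The next theorem shows that this range of currents cannot be increased in order of magnitude.

**Theorem 2.** *Let $T\le1$, $R\ge R_0$ and $J\ge1$. For every initial distribution $\nu$ with square-integrable density,*

$$P_\nu\big(|I|>J\text{ throughout }[0,t]\big)\le\Big\|\frac{d\nu}{d\mu}\Big\|_{L^2(\mu)}e^{-t/t_J},\qquad t_J=\exp\Big\{\frac CT\Big[\min\Big(R,\frac{R^2}J\Big)+\ln R\Big]\Big\}.$$

In particular, fix $T$ and suppose that the logarithm of the norm on the right grows at most as a power of $R$. If $J/R\to\infty$, the current falls to $J$ in a time $e^{o(R)}$. The largest currents with exponential lifetime are therefore of order $R$, which is Silsbee's scaling at positive temperature.

The reason for Theorem 1 is the following. The current flows at the surface, so the work it does on a vortex is proportional to the length of the return path. By (4), this is at most proportional to the length of the vortex itself. A weak surface field therefore cannot overcome the line tension on any scale. Sections V–VII prove this in the presence of all thermal fluctuations.

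## V. The magnetic field outside the ring

**Lemma.** *For $p,p'\in\Sigma$,*

$$|\Pi(p,p')|\le\frac C{(1+|p-p'|)^{5/2}},\qquad |b_p|\le\frac C{R^2}. \tag{8}$$

*Moreover, $c/R\le\|b\|^2\le C/R$.*

The important point is that the exponent $5/2$ exceeds the dimension of the surface.

*Proof. Step 1: local regularity.* We use the compactness method (Avellaneda and Lin, 1987). Call a flow $F$ on outer plaquettes *harmonic* in a ball if it is conserved at each cube there and has zero circulation around each outer link there. Let $E(k)$ be the sum of $F^2$ within distance $k$ of $p\in\Sigma$.

We claim that there are $\beta\in(0,1/2)$, $k_0$ and $c_0$ such that

$$E(\beta k)\le\beta^{5/2}E(k) \tag{9}$$

whenever $k_0\le k\le c_0R$ and $F$ is harmonic in the ball of radius $k$.

Suppose that, for a given $\beta$, this fails along a sequence with $k\to\infty$ and $k/R\to0$. Normalize $E(k)=1$. By (G1), in a ball of radius $ck$ the flow $F$ is the gradient of a function $\varphi$ on outer cubes. The functions $\varphi_k(x)=k^{1/2}\varphi(p+kx)$ have bounded Dirichlet energy. Along a subsequence their domains converge to a half-ball.

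Subtract from $\varphi_k$ its mean over a fixed ball away from the flat face. Away from that face, a further subsequence of the interpolated functions converges weakly in $H^1$ and strongly in $L^2$. Summation along the vertical columns of (G1) shows that, in a smaller ball, a boundary strip of width $\eta$ contributes at most $C\eta$ to $\int\varphi_k^2$. So the convergence in $L^2$ holds up to the boundary.

Conservation of $F$ gives $\sum\nabla\varphi\cdot\nabla\zeta=0$, summed over outer plaquettes, for every test function $\zeta$ supported in the ball. Here $\zeta$ need not vanish on the surface. By the Cauchy inequality, the strip contributes $O(\sqrt\eta)$ to the rescaled identity. The limit $\varphi_\infty$ therefore solves the Neumann problem in the half-ball. By even reflection, $|\varphi_\infty(x)-\varphi_\infty(0)|\le C|x|$ near the origin.

Now test the discrete equation with $\zeta^2(\varphi-\text{const})$, where $\zeta$ is a cutoff on the scale $\beta k$. This gives

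$$\limsup E(\beta k)\le C\beta^{-2}\int_{|x|\le3\beta}|\varphi_\infty-\varphi_\infty(0)|^2\le C\beta^3,$$

with $C$ independent of $\beta$. For small $\beta$ this is less than $\beta^{5/2}$, a contradiction.

Iterating (9), we obtain for all $1\le k\le CR$

$$|F_p|\le Ck^{-5/4}E(k)^{1/2}. \tag{10}$$

For $k>c_0R$ this follows from the case $k=c_0R$.

*Step 2: the kernel.* The flow $f-\Pi f$ is a curl, and so is conserved. Hence $\Pi f$ is harmonic wherever $f$ vanishes, and (10) gives

$$|(\Pi f)_p|\le Ck^{-5/4}\|f\|\qquad\text{if $f=0$ within distance $k$ of $p$.} \tag{11}$$

By duality, the part of $\Pi 1_p$ at distance greater than $k$ from $p$ has norm at most $Ck^{-5/4}$. Apply (10) to $\Pi1_p$ at $p'$, with $k=|p-p'|/3$. This gives the first bound in (8).

*Step 3: the field $b$.* Enlarge the minor radius of $\Omega$ by 2. Outside the enlarged torus let $\mathbf B$ be the continuum field with zero curl and divergence that is tangent to the torus, normal to the walls of the box, and has flux $2\pi$ through the hole. It is the gradient of a multivalued potential that vanishes on the walls.

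Elliptic regularity, with odd reflection at the walls, and scaling give

$$|\mathbf B|\le CR^{-2},\qquad|\nabla\mathbf B|\le CR^{-3},\qquad c/R\le\int|\mathbf B|^2\le C/R.$$

We discretize $\mathbf B$ in two ways. Let $B'$ consist of its fluxes through plaquettes, with $\mathbf B=0$ in the enlarged torus. This flow is conserved, vanishes on inner plaquettes, and has flux $2\pi$ through $\Gamma$. By (G2), $\Pi B'=b$.

Let $B''$ consist of the differences of the potential between the centres of neighbouring outer cubes. For this purpose the potential is continued smoothly a few units into the torus, and by zero beyond the walls. Then $\Pi B''=B''$.

Hence $b=B''+\Pi f$, where $f=B'-B''$. The flow $f$ is $O(R^{-2})$ within a bounded distance of the torus or the walls, and $O(R^{-3})$ elsewhere. Its norm in a ball of radius $k$ is therefore at most $CkR^{-2}$. Splitting $f$ into dyadic shells about $p$ and using (11), we find

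$$|(\Pi f)_p|\le CR^{-2}\sum_{k=1,2,4,\dots}k^{-1/4}\le CR^{-2}.$$

Also $|B''|\le CR^{-2}$, which proves the second bound in (8). Finally $\|f\|\le C/R$, while $\|B''\|^2$ is of order $1/R$. ∎

The stated bounds on $L$ follow from (6).

## VI. Large fluctuations in a current-carrying state

Fix $\delta\le\delta_0/4$, small in comparison with $\delta_0$, as specified in Step 4 below. Divide the lattice into cubic *blocks* of side $\ell$. A *cluster* $Z$ is a finite connected union of blocks, two blocks being adjacent if they touch. Let $|Z|$ be its number of blocks.

For regular $X$, assign each step of each return path to one corner of the plaquette that it crosses. The *load* of a set of sites is

$$S(Z)=\sum_{\text{inner }x\in Z}u_x+(\text{number of steps assigned to }Z).$$

**Proposition.** *One can choose $\ell,h,T_0,R_0,c$ so that, for $T\le T_0$, $R\ge R_0$, $|n|\le hR^2$, every block $Z_0$ and every $s\ge0$,*

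$$\mu_n\big(\text{some cluster }Z\supset Z_0\text{ has }S(Z)\ge\delta|Z|+s\big)\le e^{-cs/T}. \tag{12}$$

*Proof.* This is a contour argument in the manner of Peierls (1936). The contour is a cluster of maximal weight, like the greedy lattice animals of Cox et al. (1993). Put $\ell=2Mw$, where $M$ and $w$ are large integers. Until Step 5, the constants $c,C$ do not depend on $M,w,h$, or on the parameter $\eta$ introduced below.

*Step 1: choice of the region.* Let $X$ belong to the event in (12). Let $U$ maximize $S(U)-\delta|U|$ over the clusters containing $Z_0$, with ties broken by a fixed order. Then $S(U)\ge\delta|U|+s$. By maximality,

$$S(Z\setminus U)\le\delta|Z|\qquad\text{for every cluster $Z$ that meets or touches $U$.} \tag{13}$$

In particular, each block adjacent to $U$ has load at most $\delta$.

A vortex component together with its return paths occupies a connected set of blocks, each of load greater than $\delta$. It therefore lies either entirely in $U$, or entirely outside $U$ and the adjacent blocks. Write $r=r_{in}+r_{out}$ accordingly.

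Let $z(x)$ be the sup-distance from $x$ to $U$. The set $\{0<z\le\ell\}$ has load at most $26\delta|U|$. Divide it into $M$ shells of thickness $2w$, as in De Giorgi's slicing method. One of them, $Y=\{j-w<z\le j+w\}$, satisfies

$$S(Y)\le26\delta|U|/M. \tag{14}$$

Put $G=\{z\le j\}$. Call a variable $\rho,a,q$ *internal* if its cell has all its corners in $G$, and *external* otherwise. Let $H_G$ be the sum of the terms of $H_{in}$ on such cells. By (3) and (4),

$$\delta|U|+s\le S(U)\le CH_G,\qquad\sum_{\text{internal}}a_e^2\le CH_G. \tag{15}$$

Define $X^0$ by setting $\rho=1$, $a=0$, $q=0$ for the internal variables, and keeping the external variables and $n$. Only whole vortex components are removed.

*Step 2: energy of the ring.* The terms of $H_G$ vanish in $X^0$. Terms on cells with no corner in $G$ are unchanged. The remaining terms are nonnegative in $X$, and by (3) their sum in $X^0$ is at most $CS(Y)$. Hence

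$$H_{in}(X)-H_{in}(X^0)\ge(1-C/M)H_G. \tag{16}$$

*Step 3: energy of the outer field.* Split $a$ into its internal part $a_{in}$, its external part $a_{near}$ on links with both ends in $Y$, and the remainder $a_{far}$. Put

$$f_{in}=Da_{in}+2\pi r_{in},\qquad f_{near}=Da_{near},\qquad f_{far}=Da_{far}+2\pi r_{out}.$$

Let $Q$ denote the second term of (7). Expanding the square gives

$$\begin{aligned}Q(X)-Q(X^0)&=\tfrac{\lambda^2}2\|\Pi f_{in}\|^2+\lambda^2\langle\Pi f_{in},f_{near}\rangle+\lambda^2\langle f_{in},\Pi f_{far}+nb\rangle\\&\ge-\tfrac{\lambda^2}2\|f_{near}\|^2-\lambda^2|\langle f_{in},\Pi f_{far}+nb\rangle|.\end{aligned} \tag{17}$$

By (3), (14) and (15), $\|f_{near}\|^2\le CS(Y)\le CH_G/M$.

At most $C\ell^2|U|$ internal links lie next to the surface. The Cauchy inequality and (15) therefore give

$$\|f_{in}\|_1\le C\ell\,|U|^{1/2}H_G^{1/2}+CS(U)\le C\ell H_G. \tag{18}$$

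Now let $p\in\Sigma$ have a corner in $G$. The support of $f_{far}$ is at distance at least $w/2$ from $p$. For $k\ge w/2$, the sources of $f_{far}$ within distance $k$ of $p$ are controlled by the load of sites that lie outside $U$ and near the surface.

These sites are covered by a cluster of at most $C(1+k/\ell)^2$ blocks that contains a corner of $p$ in $G$. This cluster meets or touches $U$. By (13), the load of these sites is at most $C(k/w)^2$.

The ball contains at most $Ck^2$ links next to the surface. Using the Cauchy inequality for $a_{far}$, we get

$$\sum_{|p'-p|\le k}|f_{far}(p')|\le Ck\cdot\frac kw+C\Big(\frac kw\Big)^2\le\frac{Ck^2}w .$$

Summation over dyadic $k\ge w/2$, with the bounds (8), gives

$$|(\Pi f_{far}+nb)_p|\le C\sum_kk^{-5/2}\frac{k^2}w+Ch\le C(w^{-3/2}+h). \tag{19}$$

Combining (16)–(19), we obtain

$$W(X)-W(X^0)\ge\Big[1-C\Big(\frac1M+\frac M{\sqrt w}+Mwh\Big)\Big]H_G\ge\frac34H_G. \tag{20}$$

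For the last inequality we choose first $M$ large, then $w$ large, and then $h$ small.

*Step 4: a neighbourhood of $X^0$.* Let $X^\eta$ be any configuration with the same external variables and the same $n$, whose internal variables satisfy $|\rho-1|\le\eta$, $|a|\le\eta$ and $q=0$.

The quantities $u_x$ differ from those of $X$ only where $z(x)\le j+1$. There, by (3) and (13), $u_x(X^\eta)\le C(\delta+\eta^2)$, with $C$ independent of $\delta$. This is less than $\delta_0$ when $\delta$ and $\eta$ are small. Hence $X^\eta$ is regular and belongs to $\mathcal M_n$.

Each affected term of $H_{in}$ differs from its value in $X^0$ by at most $C\eta$. For $Q$ we use the equality in (17), with the new internal variables, together with (19) and $\|f_{near}\|^2\le C|U|$. The result is

$$W(X^\eta)-W(X^0)\le C\eta\,\ell^3|U|.$$

Take $\eta$ to be a small multiple of $\ell^{-3}$. Then (15) and (20) give

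$$W(X)-W(X^\eta)\ge H_G(X)/2. \tag{21}$$

*Step 5: summation.* The parameters $\ell$ and $\eta$ are now fixed, and constants may depend on them. Fix $U$, $j$ and the external variables. Integrate $e^{-W/T}$ over those internal variables for which Step 1 produces this pair $(U,j)$. If there are any, then by (15) and (21) the integral is at most

$$\Big(\inf_{X^\eta}e^{-W(X^\eta)/T}\Big)\,e^{-c(\delta|U|+s)/T}\int e^{-H_G/4}.$$

The last integral includes the sum over the internal $q$, and is at most $e^{C|U|}$. Indeed, each sum over $q_p$ is a bounded Gaussian sum, each $a_e$ ranges over an interval of length $2\pi$, and each integral over $\rho_x$ converges.

The configurations $X^\eta$ occupy a volume at least $e^{-C|U|}$ and lie in $\mathcal M_n$. Integrating over the external variables, we find that the pair $(U,j)$ has $\mu_n$-probability at most

$$\exp\{C|U|-c(\delta|U|+s)/T\}.$$

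There are $M$ values of $j$, and at most $e^{Ck}$ clusters of $k$ blocks containing $Z_0$. For small $T_0$ the sum is at most $e^{-cs/T}$. ∎

## VII. Persistence of the current

We prove Theorem 1(a). Two consequences of (12) are needed.

First, suppose that $u_*\ge\delta_0/2$. The blocks met by the corresponding chain form a cluster with at least $cR$ blocks, each of load at least $2\delta$. Thus $S(Z)\ge\delta|Z|+cR$ for this cluster.

Second, let $Z_\Sigma$ be a fixed cluster of at most $CR^2$ blocks that covers $\Sigma$. By (5), (6), (8) and (3),

$$|I-I_n|\le CR^{-2}\|Da+2\pi r\|_1\le CR^{-2}\big(R\,S(Z_\Sigma)^{1/2}+S(Z_\Sigma)\big).$$

If $S(Z_\Sigma)\le\delta|Z_\Sigma|+R$, the right side is bounded by a constant $C_1$.

Summing (12) over the possible blocks $Z_0$, we obtain

$$\mu_n\big(u_*\ge\delta_0/2\ \text{ or }\ |I-I_n|>C_1\big)\le CR^3e^{-cR/T}. \tag{22}$$

Let $\zeta(v)$ equal 1 for $v\le1/2$ and 0 for $v\ge1$, and be linear in between. Put

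$$F=1_{\mathcal M_n}\;\zeta(u_*/\delta_0)\;\zeta\big(|I-I_n|/2C_1\big).$$

Since $N$ is locally constant, $u_*=\delta_0$ on the boundary of $\mathcal M_n$. Hence $F$ is locally Lipschitz on the whole configuration space.

Almost everywhere, $\nabla u_*$ equals $\nabla u_x$ at a site with $u_x=u_*$. This gradient is bounded when $u_x\le\delta_0$. The gradient of $I$ is bounded by $C\|b\|\le C$. Thus $|\nabla F|\le C$, and up to a null set $\nabla F$ is supported in the event of (22). After decreasing $c$ and increasing $R_0$,

$$\mu_n(F<1)\le e^{-cR/T},\qquad\mathcal E(F)\le e^{-cR/T}\mu(\mathcal M_n). \tag{23}$$

We now use the decomposition of Lyons and Zheng (1988); see Fukushima et al. (2011), Section 5.7. For a stationary reversible diffusion on $[0,t]$, and $F$ in the domain of its Dirichlet form,

$$F(X_{t'})-F(X_0)=\tfrac12M_{t'}-\tfrac12\big(\hat M_t-\hat M_{t-t'}\big).$$

Here $M$ and $\hat M$ are martingales of the forward and the time-reversed process, each with second moment $2t\,\mathcal E(F)$ at time $t$. Doob's inequality gives

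$$E_\mu\sup_{t'\le t}|F(X_{t'})-F(X_0)|^2\le Ct\,\mathcal E(F).$$

Let $\tau$ be the first time at which $F=0$. Before $\tau$ the process lies in $\mathcal M_n$ and $|I-I_n|<2C_1$. By (23),

$$P_{\mu_n}(\tau\le t)\le\mu_n(F<1)+\frac{Ct\,\mathcal E(F)}{\mu(\mathcal M_n)}\le(1+Ct)\,e^{-cR/T}. \tag{24}$$

Taking $t=e^{cR/2T}$ proves part (a). ∎

## VIII. Decay of the current

We prove Theorem 2 by the method of paths (Holley, Kusuoka and Stroock, 1989). From every configuration with $|I|>J$ we construct a path that ends at lower energy and has a controlled barrier. Put

$$\Delta=K\big[\min(R,R^2/J)+\ln R\big],$$

where $K$ is a large constant.

### A. Paths that lower the energy

Suppose first that $\max\rho_x^2>\Delta$. At a site of largest amplitude, decrease $\rho_x$ by 1. Along this path

$$\partial H/\partial\rho_x\ge g\rho_x(\rho_x^2-1)-6\ge\Delta$$

for large $R$. The energy falls monotonically, by at least $\Delta$ in all, and the Jacobian of the map is at least $1/2$.

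Now let $\max\rho_x^2\le\Delta$. We use the periodicity of Byers and Yang (1961). If $v\in2\pi\mathbb Z$ on inner links, the shift $A\to A\mp v$ changes only the magnetic energy, by

$$\mp\xi(v)+\tfrac{\lambda^2}2\|dv\|^2,\qquad\xi(v)=\lambda^2\langle dv,B\rangle. \tag{25}$$

There is a shift $v_*$, equal to $2\pi m_*$ on inner links, with $dv_*=b$ and $\|v_*\|\le R^C$. To construct it, extend $b$ by zero and solve $dv=b$ in the axial gauge. Then subtract the gradient of a function obtained by summing $v-2\pi m_*$ along paths in the ring. By (6), $\xi(v_*)=2\pi I$.

A *route* is a sequence of shifts that starts from 0. Each step adds $2\pi$ on one link, or changes outer links only. We use the following routes.

* If $\Delta\ge R$, there is one route. It fills the cut with the value $2\pi$, link by link and row by row, and then passes from $2\pi m_*$ to $v_*$.
* If $\Delta<R$, divide the cut into at most $C(R/\Delta)^2$ rectangles with sides at most $\Delta$. Each rectangle, filled row by row, gives a route. There is also a one-step route to $v'=(\Delta/R)(v_*-2\pi m_*)$.

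A partly filled rectangle has perimeter at most $C\Delta$. Together with the Lemma, this gives $\lambda^2\|dv\|^2\le\kappa\Delta$ for every shift on these routes, with $\kappa$ independent of $K$.

Call a shift *profitable* if $|\xi(v)|\ge(\kappa+1)\Delta$. If a route contains one, follow the route to its first profitable shift, with the sign that lowers the energy. By (25), the final energy is lower by at least $\Delta$.

At all earlier shifts the energy exceeds its initial value by at most $C\Delta$. The same is true on the straight segments between shifts. Indeed, the magnetic energy is convex, and the one link term that varies changes by at most $2\max\rho^2\le2\Delta$.

If $\Delta<R$, a profitable shift always exists. In this case $J\ge KR^2/\Delta$. Since $|\xi(v_*)|>2\pi J$, there are two possibilities:

* $|\xi(v_*-2\pi m_*)|\ge\pi J$, and then $|\xi(v')|\ge\pi J\Delta/R\ge K\Delta$;
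* $|\xi(2\pi m_*)|\ge\pi J$, and then some filled rectangle has $|\xi|\ge cJ\Delta^2/R^2\ge cK\Delta$.

For large $K$, either possibility gives a profitable shift.

If $\Delta\ge R$ and there is no profitable shift, follow the route to its end, with the sign of $I$. The barrier is again at most $C\Delta$. The energy changes by $-2\pi|I|+\lambda^2\|b\|^2/2\le-6$.

### B. The relaxation time

The set $\{|I|>J\}$ has now been divided into pieces $P_i$, each with an injective map $\Phi_i$ of Jacobian at least $1/2$. At most $CR^3$ of these maps lower the energy by $\Delta$ or more, and the other two lower it by at least 6. Each map is realized by a path of length at most $R^C$ with barrier at most $C\Delta$.

Let $F$ be smooth, with compact support in $\{|I|>J\}$. On $P_i$ write

$$F(X)^2\le2F(\Phi_iX)^2+2\big(F(X)-F(\Phi_iX)\big)^2 .$$

In the first term we change variables. In the second we apply the Cauchy inequality along the path, and change variables at each point of it. This gives

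$$\int F^2d\mu\le4\big(2e^{-6/T}+CR^3e^{-\Delta/T}\big)\int F^2d\mu+R^Ce^{C\Delta/T}\int|\nabla F|^2d\mu .$$

Since $\Delta\ge K\ln R$, the first coefficient is less than $1/2$. Therefore

$$\int F^2d\mu\le e^{C\Delta/T}\mathcal E(F).$$

Thus the semigroup of the process killed on leaving $\{|I|>J\}$ has norm at most $e^{-t/t_J}$ in $L^2(\mu)$. Pairing it with $d\nu/d\mu$ and with the constant function 1 proves Theorem 2. ∎

It remains to prove Theorem 1(b). We have $\|d\mu_n/d\mu\|_{L^2(\mu)}=\mu(\mathcal M_n)^{-1/2}$.

After the outer links are integrated out, the total weight of all configurations is at most $e^{CR^3}$. To see this, fix $(\rho,a,q)$. By (G2), the remaining freedom is to add integer multiples of $m_*$ to $m$. The corresponding Gaussian sum is at most $C\sqrt R$, since $\|b\|^2\ge c/R$. The other variables are integrated as in Step 5 of Section VI.

The set $\{|\rho-1|\le c,\ |a|\le c,\ q=0,\ N=n\}$ lies in $\mathcal M_n$. It has volume at least $e^{-CR^3}$, and $W\le CR^3$ on it. Hence $\mu(\mathcal M_n)\ge e^{-CR^3/T}$.

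Theorem 2 with $J=1$ now gives

$$P_{\mu_n}\big(|I|>1\text{ throughout }[0,t]\big)\le\exp\big(CR^3/T-t\,e^{-CR/T}\big).$$

Taking $t=e^{C'R/T}$ with $C'$ large completes the proof of Theorem 1. ∎

## IX. Flicker noise and superconductivity

### A. Residual temporal correlations

In the theory of Klimontovich (2001), correlations decrease logarithmically: a fraction of order $\ln(t/\tau_D)/\ln(\tau_{life}/\tau_D)$ is lost by time $t$. We compare this with the variable that records the trapped flux in our model.

Take $0<|n|\le hR^2$. Let $f$ be the function $F$ of Section VII, normalized in $L^2(\mu)$. It is a smoothed indicator of the state with $n$ quanta. Since $\mu(\mathcal M_n)=\mu(\mathcal M_{-n})\le1/2$, its variance is at least $1/2$. By (23), $\mathcal E(f)\le1/\tau_0$, where $\tau_0=e^{cR/T}$.

The spectral theorem provides a probability distribution $\varpi$ of relaxation rates $x\ge0$, with mean $\mathcal E(f)$, such that in equilibrium

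$$\langle f(0)f(t)\rangle=\int e^{-xt}\,d\varpi(x)\ge1-t/\tau_0 . \tag{26}$$

Residual correlations are therefore present, and they are much stronger than logarithmic ones. At $t=\tau_0^{1/2}$ the loss is exponentially small in $R$. The logarithmic law, with $\ln\tau_{life}$ of order $R/T$ and $\tau_D$ a power of $R$, would give a loss of order one.

### B. The spectrum

The same representation gives, for $\omega\ne0$,

$$(ff)_\omega=\int\frac{2x}{x^2+\omega^2}\,d\varpi(x)\le\frac2{\tau_0\,\omega^2}. \tag{27}$$

The total spectral weight above the frequency $\tau_0^{-1/2}$ is thus at most $\tau_0^{-1/2}$. A $1/\omega$ spectrum extending from $1/\tau_{life}$ to $1/\tau_D$ would place a finite fraction of the weight there.

So the variable that stores the current does not have the postulated flicker spectrum. This does not exclude $1/\omega$ noise in other quantities. It shows that no such hypothesis is needed to obtain a persistent current.

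## X. Conclusion

A macroscopic current persists under the fully dissipative equations (2). Its lifetime is determined by the sample and the temperature, and its logarithm lies between two constant multiples of $R/T$. This holds for all values of the GL couplings and for currents up to the Silsbee order $R$. Currents of higher order relax in subexponential time.

Magnetic screening is responsible for this. It confines the force on a vortex to the surface, where a sufficiently weak current cannot overcome the line tension.

The proof concerns the lattice theory at temperatures below a constant $T_0$ that depends on the couplings. It does not give the exact coefficient of $R/T$, the exact critical current, or the continuum limit.
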